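\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{asum}[theo]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of sharp decay estimates]{A short proof of the sharp resolvent and time decay estimates on asymptotically Euclidean backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp resolvent, spectral measure and time decay estimates of Bouclet and Burq for long range perturbations of the Euclidean Laplacian, with or without an obstacle. All of them follow from one frequency localized propagation estimate. Its proof is the same in all dimensions $n\ge2$ and for the Schr\"odinger, wave and Klein-Gordon equations. It needs no parametrix and no prior limiting absorption principle, and it gives the time decay with smaller weights.

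\smallskip
\noindent{\sc R\'esum\'e.} Nous red\'emontrons bri\`evement les estimations optimales de Bouclet et Burq pour la r\'esolvante, la mesure spectrale et la d\'ecroissance en temps, avec ou sans obstacle. Elles d\'ecoulent toutes d'une seule estimation de propagation localis\'ee en fr\'equence.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simple proof that long range perturbations of the Euclidean metric preserve the local decay rates of the Schr\"odinger, wave and Klein-Gordon equations. For the flat Laplacian on $\R^n$, $n\ge2$, and $\chi\in C_0^\infty(\R^n)$, these rates are
\begin{gather*}
\|\chi e^{it\Delta}\chi\|+\|\chi e^{it\sqrt{1-\Delta}}\chi\|\lesssim\scal t^{-\frac n2},\\
\|\chi\cos(t\sqrt{-\Delta})\chi\|\lesssim\scal t^{-n},\qquad
\Big\|\chi\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}\chi\Big\|\lesssim\scal t^{1-n},
\end{gather*}
where $\|\cdot\|$ is the operator norm on $L^2$. They cannot be improved, except for the wave equation in odd dimensions \cite[Appendix A]{BB}.

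For rapidly decaying potentials, decay rates are classically read off from an expansion of the resolvent at zero energy \cite{JK}; see \cite{GHS} for scattering manifolds. For general long range metrics on $\R^n$, Bony and H\"afner \cite{BH} obtained the Euclidean rates up to a factor $\scal t^\eps$, using the minimal velocity estimates of Hunziker, Sigal and Soffer \cite{HSS}. Bouclet and Burq \cite{BB} removed this factor and allowed obstacles. They worked with powers of the resolvent, through the theory of Jensen, Mourre and Perry \cite{JMP}. Grasselli \cite{Gra} then treated asymptotically conical manifolds. Royer \cite{Roy} found the leading term of the resolvent and of the Schr\"odinger flow on $\R^n$ by extending Mourre's method to products of different resolvents, which gives a second proof of part of \cite{BB}. Here we prove Theorems 1.2 to 1.6 of \cite{BB} (in the numbering of the arXiv version) by a direct time dependent argument.

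Throughout, $n\ge2$ and $\Omega=\R^n\setminus\mathcal K$, where $\mathcal K$ is a smooth compact obstacle, possibly empty. As usual, $\Omega$ is understood to be connected.

\begin{asum}\label{asum}
The operator $P\ge0$ is the Dirichlet realization on $L^2=L^2(\Omega,\mu\,dx)$ of
\[
-\mu^{-1}\sum_{j,k}\partial_j\big(\mu g^{jk}\partial_k\big).
\]
The function $\mu>0$ and the real positive definite matrix $g=(g^{jk})$ are smooth on $\R^n$ and, for some $\rho>0$ and all $\alpha$,
\[
|\partial^\alpha(\mu-1)|+|\partial^\alpha(g-I)|\le C_\alpha\scal x^{-\rho-|\alpha|}.
\]
\end{asum}

This assumption is in force in the whole paper. We write
\[
E_P'(\lambda)=\frac1{2i\pi}\big((P-\lambda-i0)^{-1}-(P-\lambda+i0)^{-1}\big),\qquad\lambda>0.
\]
The existence of these boundary values in weighted spaces will come out of the proof.

\begin{theo}\label{thmeasure}
Let $\lambda_0>0$, let $k\ge1$ be an integer and let $\nu>k$. Then $\lambda\mapsto\scal x^{-\nu}E_P'(\lambda)\scal x^{-\nu}$ is $C^{k-1}$ in operator norm on $(0,\lambda_0]$. If also $\nu>\frac n2$, then
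\[
\Big\|\frac{d^j}{d\lambda^j}\scal x^{-\nu}E_P'(\lambda)\scal x^{-\nu}\Big\|\le C\lambda^{\frac n2-1-j},\qquad 0\le j\le k-1,\quad 0<\lambda\le\lambda_0.
\]
\end{theo}

\begin{theo}\label{thresolvent}
Let $\lambda_0>0$, let $k\ge1$ be an integer and let $\nu>k$. For $0<\lambda\le\lambda_0$,
\[
\big\|\scal x^{-\nu}(P-\lambda\pm i0)^{-k}\scal x^{-\nu}\big\|\le C
\begin{cases}
\lambda^{\min\{0,\frac n2-k\}}&\text{if }k\ne\frac n2,\\
1+|\log\lambda|&\text{if }k=\frac n2.
\end{cases}
\]
\end{theo}

For the evolution equations, bounded frequencies require no condition on the geodesics.

\begin{theo}\label{thlow}
Let $F\in C_0^\infty(\R)$.
\begin{itemize}
\item Schr\"odinger and Klein-Gordon decay: if $\nu>\frac n2$,
\[
\big\|\scal x^{-\nu}F(P)e^{itP}\scal x^{-\nu}\big\|+\big\|\scal x^{-\nu}F(P)e^{it\sqrt{P+1}}\scal x^{-\nu}\big\|\lesssim\scal t^{-\frac n2}.
\]
\item Wave decay:
\begin{align*}
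\Big\|\scal x^{-\nu}F(P)\frac{\sin(t\sqrt P)}{\sqrt P}\scal x^{-\nu}\Big\|&\lesssim\scal t^{1-n}&&\text{if }\nu>n-1,\\
\big\|\scal x^{-\nu}F(P)e^{it\sqrt P}\scal x^{-\nu}\big\|&\lesssim\scal t^{-n}&&\text{if }\nu>n.
\end{align*}
\end{itemize}
\end{theo}

To remove the cutoff $F$, we assume the \emph{non-trapping condition}: for each $r>0$ there is $T>0$ such that every unit speed generalized geodesic, in the sense of Melrose and Sj\"ostrand \cite{MS}, with $|x(0)|\le r$ satisfies $|x(t)|>r$ for $|t|>T$.\footnote{If $\Omega=\R^n$, it is enough that each geodesic tends to infinity. Indeed $|x|^2$ is convex along geodesics near infinity, so the open set $\{|x|>r,\ x\cdot\dot x>0\}$ is forward invariant for large $r$. Each geodesic enters it, and compactness gives a uniform time.} In the next statement, if $\mathcal K\neq\emptyset$, we modify $\scal x$ on a compact set so that it is smooth, positive and equal to $1$ near $\mathcal K$.

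\begin{theo}\label{thfull}
Assume the non-trapping condition.
\begin{itemize}
\item Schr\"odinger and Klein-Gordon decay: if $\nu>\frac n2$,
\begin{align*}
\big\|\scal x^{-\nu}e^{itP}\scal x^{-\nu}\big\|_{L^2\to\Dom(P^{n/4})}&\lesssim|t|^{-\frac n2},\\
\big\|\scal x^{-\nu}e^{it\sqrt{P+1}}\scal x^{-\nu}\big\|&\lesssim\scal t^{-\frac n2}.
\end{align*}
\item Wave decay:
\begin{align*}
\Big\|\scal x^{-\nu}\frac{\sin(t\sqrt P)}{\sqrt P}\scal x^{-\nu}\Big\|_{L^2\to H_0^1}&\lesssim\scal t^{1-n}&&\text{if }\nu>n-1,\\
\big\|\scal x^{-\nu}\cos(t\sqrt P)\scal x^{-\nu}\big\|&\lesssim\scal t^{-n}&&\text{if }\nu>n.
\end{align*}
\end{itemize}
\end{theo}

When $\Omega=\R^n$, the target spaces are $H^{n/2}$ and $H^1$. In \cite{BB}, the last two theorems require $\nu>[\frac n2]+2$ for the Schr\"odinger and Klein-Gordon equations, and $\nu>n+1$ for the wave equation.

We obtain all four theorems by integrating or summing a single estimate. To a frequency $\omega>0$ we attach a length, a semiclassical parameter and an operator:
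\[
L=\max(1,\omega^{-1}),\qquad h=(L\omega)^{-1}=\min(1,\omega^{-1}),\qquad H=P/\omega^2.
\]
At low frequencies, $L=\omega^{-1}$ and $h=1$. We say that an estimate holds \emph{uniformly in $\omega$} if it is uniform on each interval $(0,\omega_0]$ and, when the non-trapping condition holds, on all of $(0,\infty)$. The three equations have the dispersion relations $\Theta$ and, up to constants, the group velocities $v_\omega$ given by
\[
(\Theta(\lambda),v_\omega)=(\lambda,\ \omega),\qquad(\sqrt\lambda,\ 1),\qquad(\sqrt{\lambda+1},\ \omega/\scal\omega).
\]

\begin{theo}\label{thkey}
Let $0\le\sigma\le\frac n2$ and $\nu>\sigma$. In each of the three cases,
\begin{equation}\label{key}
\big\|\scal x^{-\nu}f(P/\omega^2)e^{-it\Theta(P)}\scal x^{-\nu}\big\|\le CL^{-2\sigma}\scal{tv_\omega/L}^{-\nu},\qquad t\in\R,
\end{equation}
uniformly in $\omega$ and for $f$ in a bounded subset of $C_0^\infty(0,\infty)$.
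\end{theo}

Besides textbook analysis, including interior elliptic and parabolic regularity, the proofs use three published facts.
\begin{enumerate}
\item[(a)] The kernel of $e^{-tP}$ is bounded by $Ct^{-n/2}e^{-c|x-y|^2/t}$ for all $t>0$. This is the classical Gaussian bound and only uses uniform ellipticity; see \cite[Ch.~3]{Dav} and, with a density $\mu$, \cite[Ch.~15]{Gri}.
\item[(b)] $P$ has no positive eigenvalue \cite{KT}. This is used only for $\omega$ in compact subsets of $(0,\infty)$.
\item[(c)] The wave front set up to the boundary of a solution of $(\partial_t^2+P)u=0$ with the Dirichlet condition is a union of maximal generalized bicharacteristics \cite{MS}, \cite[Ch.~24]{Hor}. This is used only as $\omega\to\infty$, so not for Theorems~\ref{thmeasure}--\ref{thlow}.
\end{enumerate}
Facts (b), (c) and the on-diagonal form of (a) are also used in \cite{BB}.

Several ideas come from earlier work. The time dependent scheme on dyadic frequency shells is that of \cite{BH}, which also contains \eqref{key} for large $\omega$ when $\Omega=\R^n$. The conjugate operator, the reduction of the Mourre estimate to an uncertainty principle and the use of the heat flow are taken from \cite{BB}. The simplification comes from the following four points.

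First, the low frequency uncertainty principle follows from a weak limit and Rellich's theorem. This replaces the operator norm comparison of $f(P/\lambda)$ with $f(-\Delta/\lambda)$ in \cite{BB}, and the separate construction needed there for $n=2$. Second, we bound commutators by differentiating a quadratic form along a flow, and we convert weights by differentiating the heat kernel. No pseudodifferential calculus is needed. Third, we prove the required abstract propagation estimate directly, in about a page, instead of appealing to \cite{JMP} or \cite{HSS}. Fourth, that estimate only needs positivity on very short spectral intervals, so it covers high frequencies too. This removes the semiclassical resolvent bounds, the Isozaki-Kitada estimates, Egorov's theorem and the separate treatment of the Schr\"odinger equation outside an obstacle.

The paper is organized as follows. Section~\ref{seccomm} contains the commutator estimates and the abstract propagation estimate. In Section~\ref{secunc} we prove the uncertainty principle for bounded frequencies and a heat flow bound, and deduce Theorem~\ref{thkey}. Sections~\ref{secres} and~\ref{sectime} derive Theorems~\ref{thmeasure}--\ref{thlow}. Section~\ref{sechigh} extends the uncertainty principle to high frequencies and proves Theorem~\ref{thfull}.

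\section{Commutator estimates}\label{seccomm}

This section provides upper and lower bounds on commutators and turns them into decay. The global geometry enters only through the following uncertainty principle, whose proof is given in Sections~\ref{secunc} and~\ref{sechigh} and does not use the present section. We set
\[
\eta=\scal{x/L}^{-\rho/2},\qquad \Pi_{\omega,\delta}=\one_{[\omega-\delta/L,\ \omega+\delta/L]}(\sqrt P).
\]

\begin{prop}\label{propunc}
$\|\eta\,\Pi_{\omega,\delta}\|\to0$ as $\delta\to0$, uniformly in $\omega$.
\end{prop}

Given a self-adjoint operator $A$, let $C^\infty(A)$ be the algebra of bounded operators $B$ such that $s\mapsto e^{-isA}Be^{isA}$ is smooth in norm. The derivative at $s=0$ is $i[B,A]$, and $\ad_AB=[A,B]$ is a derivation of this algebra. If $K=K^*\in C^\infty(A)$, Duhamel's formula and induction on $j$ show that $e^{itK}\in C^\infty(A)$, with
\begin{equation}\label{duhamel}
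[A,e^{itK}]=i\int_0^te^{isK}[A,K]e^{i(t-s)K}ds,\qquad\|\ad_A^je^{itK}\|\le C_j\scal t^j.
\end{equation}
Here $C_j$ depends only on $\|\ad_A^lK\|$ for $1\le l\le j$, and not on $\|K\|$.

We now define the conjugate operator. Fix $r_0\ge1$ with $\mathcal K\subset B(0,r_0)$, and a real $\chi\in C_0^\infty(\R^n)$ equal to $1$ on $B(0,2r_0)$. Let $\Phi_s$ be the flow of the complete vector field
\[
X(x)=\big(1-\chi(x/L)\big)x,
\]
which vanishes for $|x|\le2r_0L$. The operators
\[
W_su=\kappa_s\,(u\circ\Phi_s),\qquad\kappa_s=\big(\mu^{-1}(\mu\circ\Phi_s)\det d\Phi_s\big)^{1/2},
\]
form a unitary group $e^{isA}$ on $L^2$, with
\[
A=-i(X\cdot\nabla+b),\qquad b=\tfrac12\operatorname{div}X+\tfrac12X\cdot\nabla\log\mu.
\]
The space $C_0^\infty(\Omega)$ is invariant under $W_s$, hence is a core for $A$. Thus $\Dom(A)$ consists of all $u\in L^2$ such that $Au\in L^2$ in the sense of distributions.

\begin{prop}\label{propupper}
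Let $\phi$ range over a bounded subset of $C_0^\infty(0,\infty)$. Then $\phi(H)\in C^\infty(A)$ and $\|\ad_A^j\phi(H)\|\le C_j$ for all $j\ge0$ and all $\omega>0$.
\end{prop}

\begin{prop}\label{proplower}
Assume in addition that $\phi$ is real and that $\lambda\phi'(\lambda)\ge c>0$ on a compact interval $J\subset(0,\infty)$. There is $\delta>0$, uniform in $\phi$ and $\omega$, such that for every interval $I$ of length $\delta$,
\[
\Pi\,i[\phi(H),A]\,\Pi\ge c\,\Pi,\qquad\text{where }\ \Pi=\one_J(H)\one_I\big(\phi(H)/h\big).
\]
\end{prop}

These bounds will be fed into the next proposition, a variant of the minimal velocity estimate of \cite{HSS}. Its proof combines the truncated complex deformation of \cite{JMP} with exponential weights, as in \cite{CT}. The averaging of a commutator along the evolution appears for instance in \cite{Tie}.

\begin{prop}\label{propabstract}
Let $A$ be any self-adjoint operator and let $K,\Psi,G\in C^\infty(A)$ satisfy $K=K^*$, $0\le\Psi\le1$, $[K,\Psi]=0$ and $\Psi G=G$. Assume that, for some $c,\delta>0$ and every interval $I$ of length $\delta$,
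\begin{equation}\label{mourre}
\Psi\one_I(K)\,i[K,A]\,\one_I(K)\Psi\ge c\,\Psi^2\one_I(K).
\end{equation}
Then, for all $\nu>0$,
\[
\big\|\scal A^{-\nu}e^{-itK}G\scal A^{-\nu}\big\|\le C\scal t^{-\nu},\qquad t\ge0.
\]
The constant depends only on $\nu,c,\delta$ and on bounds for $\|G\|$ and for the commutators $\ad_A^jK$, $\ad_A^j\Psi$, $\ad_A^jG$ with $1\le j\le\nu+2$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{propupper}]
Write $g(\xi)=\sum g^{jk}\xi_j\overline{\xi_k}$. By the chain rule,
\[
\nabla W_su=W_s(M_s\nabla u+\ell_su),\qquad M_s=(d\Phi_s)^T\circ\Phi_{-s},\quad\ell_s=(\nabla\log\kappa_s)\circ\Phi_{-s}.
\]
So $W_s$ preserves $H_0^1(\Omega)$ and, since $\omega^{-1}=hL$, the quadratic form of $W_{-s}HW_s$ is
\begin{equation}\label{form}
q_s(u)=\int_\Omega(g\circ\Phi_{-s})\big(M_s\,\omega^{-1}\nabla u+hL\ell_s\,u\big)\,\mu\,dx,\qquad u\in H_0^1(\Omega).
\end{equation}
The coefficients $g\circ\Phi_{-s}$, $M_s$, $L\ell_s$ and all their $s$-derivatives are bounded for $|s|\le1$, independently of $L\ge1$. Indeed, in the variable $y=x/L$, the flow does not depend on $L$, is the identity on $\{|y|\le2r_0\}$ and is a dilation near infinity. On the invariant set $\{|y|\ge2r_0\}$, the functions $g(Ly)$ and $\log\mu(Ly)$ have derivatives of order $\alpha$ bounded by $C_\alpha|y|^{-|\alpha|}$.

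Give $H_0^1$ the norm $(\|u\|^2+q_0(u))^{1/2}$. Then $s\mapsto W_{-s}(H+1)W_s$ is smooth with values in $\mathcal L(H_0^1,H^{-1})$, its derivatives are bounded independently of $\omega$, and at $s=0$ it is an isometric isomorphism. Differentiating its inverse, we see that $R=(H+1)^{-1}$ belongs to $C^\infty(A)$ and that $\|\ad_A^jR\|\le C_j$. Finally, with $\beta(r)=\phi(r^{-1}-1)\in C_0^\infty(0,1)$,
\begin{equation}\label{fourier}
\phi(H)=\beta(R)=\frac1{2\pi}\int\hat\beta(t)e^{itR}dt,
\end{equation}
and the result follows from \eqref{duhamel}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proplower}]
At $s=0$, the derivatives of $g\circ\Phi_{-s}$, $M_s$ and $\ell_s$ are $-X\cdot\nabla g$, $(dX)^T$ and $\nabla b$. By Assumption~\ref{asum},
\[
|X\cdot\nabla g|+|dX-\mathrm{Id}|+L|\nabla b|\le C\eta^2.
\]
Hence \eqref{form} gives $\partial_sq_s|_{s=0}=2q_0+\mathsf e$, where
\[
|\mathsf e(u)|\le C\big(\omega^{-2}\|\eta\nabla u\|^2+\|\eta u\|^2\big).
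\]
For $u\in\Dom(P)$, integrating by parts in $(Hu,\eta^2u)$ and using $|\nabla\eta|\le C\omega$, we get
\[
\omega^{-2}\|\eta\nabla u\|^2\le C\big(\|Hu\|+\omega^{-1}\|\nabla u\|\big)\|\eta u\|.
\]
Therefore $|\mathsf e(u)|\le C\|(H+1)u\|\,\|\eta u\|$. It follows that
\[
i[R,A]=-2HR^2+Z,\qquad|(Zu,u)|=|\mathsf e(Ru)|\le C\|u\|\,\|\eta Ru\|.
\]
Since $Z$ is self-adjoint and $\Pi$ commutes with $R$, we have $\|\Pi Z\Pi\|\le C\|\eta\Pi\|$. Now compute $i[\phi(H),A]$ from \eqref{fourier} and \eqref{duhamel}. The term $-2HR^2$ commutes with $R$, so it contributes $-2HR^2\beta'(R)=2H\phi'(H)$. Thus
\[
\big\|\Pi\big(i[\phi(H),A]-2H\phi'(H)\big)\Pi\big\|\le C\|\eta\Pi\|.
\]
As $\phi'$ is bounded below on $J$, the projection $\Pi$ localizes $H$ to a subinterval of $J$ of length $O(\delta h)$. It therefore localizes $\sqrt P$ to an interval of length $O(\delta h\omega)=O(\delta/L)$. In other words, $\Pi\le\Pi_{\omega',C\delta}$ for some $\omega'$ comparable to $\omega$. The weights $\eta$ attached to $\omega$ and $\omega'$ are comparable, so Proposition~\ref{propunc} gives $C\|\eta\Pi\|\le c$ for small $\delta$. Since $2H\phi'(H)\Pi\ge2c\,\Pi$, the proof is complete.
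\end{proof}

\begin{proof}[Proof of Proposition~\ref{propabstract}]
\emph{Step 1: $A$ increases over a fixed time.}
Let $B(t)=e^{itK}i[K,A]e^{-itK}$ and pick a real $\gamma\in C_0^\infty(0,\delta)$ with $\int\gamma^2=1$. By Plancherel's formula in $\tau$,
\[
\int\gamma(K-\tau)B(0)\gamma(K-\tau)\,d\tau=\int\varrho(s)B(s)\,ds,\qquad\varrho=\frac{|\hat\gamma|^2}{2\pi},
\]
and $\varrho$ is an even, rapidly decaying probability density. By \eqref{mourre} and conjugation by $e^{itK}$, we get $\int\varrho(s)\Psi B(t+s)\Psi\,ds\ge c\Psi^2$ for all $t$. We integrate over $t\in[0,T]$ and use
\[
\Big\|\int_0^T\big(B(t+s)-B(t)\big)dt\Big\|\le2|s|\,\|B(0)\|.
\]
This shows that $Q=\int_0^TB(t)\,dt$ satisfies
\begin{equation}\label{gain}
\Psi Q\Psi\ge(cT-C)\Psi^2\ge\Psi^2\qquad\text{for }T\ge T_0:=(C+1)/c.
\end{equation}
From now on $T\in[T_0,2T_0]$, $U=e^{-iTK}$ and $V=\Psi U$. By \eqref{duhamel}, $[A,U]=UQ$.

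\smallskip
\emph{Step 2: a deformation of $V$ is a strict contraction.}
Let $N=\lceil\nu\rceil$. For $Y\in C^\infty(A)$, consider the Taylor polynomial of the formal expression $e^{-\eps A}Ye^{\eps A}$:
\begin{equation}\label{taylor}
Y_\eps=\sum_{j=0}^N\frac{(-\eps)^j}{j!}\ad_A^jY,\qquad(\partial_\eps+\ad_A)Y_\eps=\frac{(-\eps)^N}{N!}\ad_A^{N+1}Y.
\end{equation}
Let $\|u\|=1$ and $r=\|(1-\Psi)u\|$. We have
\[
\re([A,V]u,Vu)=\re([A,\Psi]Uu,U\Psi u)+\re(Qu,\Psi^2u).
\]
The first term on the right is $O(r)$, because $\|\Psi u-u\|=r$ and $[A,\Psi]$ is skew-adjoint. The second is $(Q\Psi u,\Psi u)+O(r)$, which is at least $1-Cr$ by \eqref{gain}. Moreover $\|Vu\|^2\le1-r^2$, since $\Psi^2+(1-\Psi)^2\le1$. Hence, for $0\le\eps\le1$,
\[
\|V_\eps u\|^2\le1-r^2-2\eps+C\eps r+C\eps^2\le1-2\eps+C'\eps^2.
\]
So there is $\eps_0\in(0,1]$ such that $\|V_\eps\|\le e^{-\eps/2}$ for $0\le\eps\le\eps_0$.

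\smallskip
\emph{Step 3: iteration.}
It suffices to consider $t\ge T_0$. Write $t=mT$ with $m\ge1$ an integer and $T\in[T_0,2T_0]$. Then $e^{-itK}G=V^mG$. Let $\Lambda=\one_{[-m/8,m/8]}(A)$, so that $\|e^{\pm\eps A}\Lambda\|\le e^{\eps m/8}$, and set
\[
S(\eps)=\Lambda e^{\eps A}(V_\eps)^mG_\eps\,e^{-\eps A}\Lambda.
\]
Differentiating $S$ amounts to applying the derivation $\partial_\eps+\ad_A$ to the $m+1$ factors of $(V_\eps)^mG_\eps$. By \eqref{taylor} and Step 2, for $0\le\eps\le\eps_0$,
\[
\|S(\eps)\|\le Ce^{-\eps m/4},\qquad\|S'(\eps)\|\le Cm\,\eps^Ne^{-\eps m/4}.
\]
Consequently
\[
\|\Lambda V^mG\Lambda\|=\|S(0)\|\le Ce^{-\eps_0m/4}+Cm\int_0^\infty\eps^Ne^{-\eps m/4}d\eps\le Cm^{-N}.
\]
Since $\|(1-\Lambda)\scal A^{-\nu}\|\le Cm^{-\nu}$ and $\|V^mG\|\le\|G\|$, the proposition follows.
\end{proof}

\section{The uncertainty region}\label{secunc}

We show here that a function with sharply defined frequency has little mass in the region $|x|\lesssim L$. We then pass from the weights $\scal{hA}$ to the weights $\scal x$ and prove Theorem~\ref{thkey}.

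\begin{proof}[Proof of Proposition~\ref{propunc} for $\omega\in(0,\omega_0{]}$]
If the claim fails, there are sequences $\delta_j\to0$ and $\omega_j\to\omega_*\in[0,\omega_0]$, and unit vectors $u_j$ in the range of $\Pi_{\omega_j,\delta_j}$, such that
\begin{equation}\label{contra}
\inf_j\big\|\scal{\omega_jx}^{-\rho/2}u_j\big\|>0.
\end{equation}
Here we used that $L$ is comparable to $\omega^{-1}$ on $(0,\omega_0]$. The spectral theorem gives $\|(P/\omega_j^2-1)u_j\|\to0$ and $\|\nabla u_j\|\le C\omega_j$. Extend $u_j$ by zero and set $\tilde u_j(y)=\omega_j^{-n/2}u_j(y/\omega_j)$. This sequence is bounded in $H^1(\R^n)$, so we may assume that it converges weakly to some $\tilde u$. By Rellich's theorem, multiplication by $\scal y^{-\rho/2}$ is compact from $H^1$ to $L^2$. Thus \eqref{contra} implies $\tilde u\ne0$.

If $\omega_*>0$, then $u_j$ converges weakly in $H_0^1(\Omega)$ to a nonzero solution of $Pu=\omega_*^2u$. This contradicts fact (b).

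If $\omega_*=0$, let $\varphi\in C_0^\infty(\R^n\setminus0)$. For large $j$, the function $\omega_j^{n/2}\varphi(\omega_jx)$ is supported in $\Omega$. Pairing it with $(P/\omega_j^2-1)u_j$ gives
\[
\int\Big(g(y/\omega_j)\nabla\tilde u_j\cdot\nabla\varphi-\tilde u_j\varphi\Big)\mu(y/\omega_j)\,dy\longrightarrow0.
\]
The coefficients converge to the Euclidean ones uniformly on the support of $\varphi$. Hence $(\Delta+1)\tilde u\in H^{-1}(\R^n)$ is supported at the origin. Its Fourier transform is then a polynomial in $L^2(\scal\xi^{-2}d\xi)$, and must vanish because $n\ge2$. So the Fourier transform of $\tilde u\in L^2$ is supported on the unit sphere. Thus $\tilde u=0$, a contradiction.
\end{proof}

\begin{lemm}\label{lemheat}
Let $0\le\sigma\le\frac n2$ and $\nu>\sigma$. Then, for all $\omega>0$,
\[
\big\|\scal{hA}^\nu e^{-H}\scal x^{-\nu}\big\|\le CL^{-\sigma}.
\]
\end{lemm}

\begin{proof}
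Let $\Gamma(x,y)$ be the kernel of $e^{-H}=e^{-P/\omega^2}$. We claim that
\begin{equation}\label{gauss}
|(\omega^{-1}\partial_x)^\alpha\Gamma(x,y)|\le C_\alpha\,\omega^ne^{-c\omega^2|x-y|^2}\qquad\text{if }\alpha=0\text{ or }|x|\ge2r_0L.
\end{equation}
For $\alpha=0$, this is fact (a). If $|x|\ge2r_0L$, the ball $B(x,\omega^{-1})$ lies outside $B(0,r_0L)$. There the derivatives of order $l$ of $g$ and $\mu$ are $O(L^{-l})$, hence $O(\omega^l)$. So \eqref{gauss} follows from (a) and interior parabolic estimates on $[\omega^{-2}/2,\omega^{-2}]\times B(x,\omega^{-1})$, rescaled to unit size.

We have $ihA=(X/L)\cdot\omega^{-1}\nabla+hb$. Thus, for an integer $k\ge1$, $(hA)^k$ is a combination of the $(\omega^{-1}\partial)^\alpha$, $|\alpha|\le k$, with coefficients that are $O(\scal{x/L}^k)$ and supported in $\{|x|\ge2r_0L\}$. Also $\scal{x/L}\le2\scal{y/L}\scal{\omega(x-y)}$. The kernel of $(hA)^ke^{-H}\scal{x/L}^{-k}$ therefore obeys a Gaussian bound as in \eqref{gauss}. Define $p\in[1,2]$ by $\frac1p=\frac12+\frac\sigma n$. Young's inequality gives
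\begin{equation}\label{young}
\|T_z\|\le C,\qquad\|T_z\|_{L^p\to L^2}\le C\omega^\sigma,\qquad T_z=\scal{hA}^ze^{-H}\scal{x/L}^{-z},
\end{equation}
for all integers $z\ge0$. Imaginary powers of $\scal{hA}$ and $\scal{x/L}$ are isometries, so the three lines theorem extends \eqref{young} to $z=\nu$.

If $\omega\ge1$, then $L=1$ and the first bound in \eqref{young} is the result. If $\omega\le1$, we write
\[
\scal{hA}^\nu e^{-H}\scal x^{-\nu}=T_\nu\,\scal{\omega x}^\nu\scal x^{-\nu}.
\]
On $\{\omega|x|\ge1\}$, the multiplier $\scal{\omega x}^\nu\scal x^{-\nu}$ is $O(\omega^\nu)$, and we use the first bound in \eqref{young}. On $\{\omega|x|\le1\}$, it is $O(\scal x^{-\nu})$. Since $\scal x^{-\nu}\in L^{n/\sigma}$, this part maps $L^2$ to $L^p$ by H\"older's inequality, and we use the second bound. The total is $O(\omega^\nu+\omega^\sigma)=O(L^{-\sigma})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thkey}]
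By taking adjoints, we may assume $t\ge0$. Choose $\psi\in C_0^\infty((0,\infty);[0,1])$ equal to $1$ on the supports of the functions $f$, a compact interval $J\subset(0,\infty)$ containing its support, and a real $\zeta\in C_0^\infty(0,\infty)$ equal to $1$ on $J$. Let
\[
\phi(\lambda)=\zeta(\lambda)\,\frac{\Theta(\omega^2\lambda)-\Theta(\omega^2)}{\omega v_\omega}.
\]
The fraction vanishes at $\lambda=1$. Its derivative is $1$ for the Schr\"odinger equation. In the other two cases it is $\frac12(1-a+a\lambda)^{-1/2}$, with $a=1$ and $a=\omega^2/\scal\omega^2$ respectively. So $\phi$ stays in a bounded subset of $C_0^\infty(0,\infty)$, and $\lambda\phi'(\lambda)\ge c>0$ on $J$ for all $\omega$.

We apply Proposition~\ref{propabstract} with $hA$ in place of $A$ and with
\[
K=\phi(H)/h,\qquad\Psi=\psi(H),\qquad G=e^{2H}f(H).
\]
Since $\ad_{hA}^jK=h^{j-1}\ad_A^j\phi(H)$ and $h\le1$, its hypotheses hold uniformly in $\omega$ by Propositions~\ref{propupper} and~\ref{proplower}. Put $s=tv_\omega/L$ and $Y=\scal{hA}^\nu e^{-H}\scal x^{-\nu}$. Up to the phase $e^{-it\Theta(\omega^2)}$, the operator in \eqref{key} equals
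\[
Y^*\,\Big(\scal{hA}^{-\nu}e^{-isK}G\scal{hA}^{-\nu}\Big)\,Y.
\]
The middle factor is $O(\scal s^{-\nu})$, and $\|Y\|\le CL^{-\sigma}$ by Lemma~\ref{lemheat}.
\end{proof}

\section{Resolvent estimates}\label{secres}

In this section we integrate \eqref{key} in time. From now on $w=\scal x^{-\nu}$. Let $\nu>k$, and fix $f\in C_0^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$. For $\omega^2\le\lambda_0$, and $\sigma\in[0,\frac n2]$ with $\sigma<\nu$, Theorem~\ref{thkey} shows that $M(t)=wf(H)e^{-itP}w$ satisfies
\begin{equation}\label{moments}
\int_\R|t|^j\|M(t)\|\,dt\le C\omega^{2\sigma}\int_\R|t|^j\scal{t\omega^2}^{-\nu}dt\le C\omega^{2(\sigma-1-j)},\qquad0\le j\le k-1.
\end{equation}
For $\pm\im z>0$, we have
\begin{equation}\label{laplace}
w(P-z)^{-k}w=\frac{i^k}{(k-1)!}\int_0^{\pm\infty}t^{k-1}e^{itz}M(t)\,dt+w\big(1-f(H)\big)(P-z)^{-k}w.
\end{equation}
By \eqref{moments}, the integral is norm continuous up to the real axis. The last term is holomorphic near $z=\omega^2$. Hence the boundary values exist at every positive energy.

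\begin{proof}[Proof of Theorem~\ref{thmeasure}]
For $\lambda$ near $\omega^2$, formula \eqref{laplace} for the first power of the resolvent gives
\[
wE_P'(\lambda)w=\frac1{2\pi}\int_\R e^{it\lambda}M(t)\,dt.
\]
By \eqref{moments} with $\sigma=0$, we may differentiate $k-1$ times under the integral, and the derivatives are continuous. If $\nu>\frac n2$, we use \eqref{moments} with $\sigma=\frac n2$ and evaluate at $\lambda=\omega^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thresolvent}]
Take $\omega^2=\lambda$. Choose $\sigma=\frac n2$ if $k\ge\frac n2$, and $k<\sigma<\min(\nu,\frac n2)$ otherwise. At $z=\lambda\pm i0$, the first term of \eqref{laplace} is $O(\lambda^{\sigma-k})$ by \eqref{moments}, which is sufficient. For the second term, note that
\[
\big|\big(1-f(r/\lambda)\big)(r-\lambda)^{-k}\big|\le C(r+\lambda)^{-k},\qquad r\ge0.
\]
Also $\|we^{-tP}w\|=\|e^{-tP/2}w\|^2\le C\scal t^{-\sigma}$, by Lemma~\ref{lemheat} at the frequency $\sqrt{2/t}$. The second term is therefore bounded by a multiple of
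\[
\|(P+\lambda)^{-k/2}w\|^2=\|w(P+\lambda)^{-k}w\|\le C\int_0^\infty t^{k-1}e^{-\lambda t}\scal t^{-\sigma}dt.
\]
This integral is $O(1)$ if $k<\frac n2$, $O(1+|\log\lambda|)$ if $k=\frac n2$, and $O(\lambda^{\frac n2-k})$ if $k>\frac n2$.
\end{proof}

\section{Time decay estimates}\label{sectime}

We now sum \eqref{key} over dyadic frequencies. Fix $f\in C_0^\infty(0,\infty)$ with $\sum_{\omega\in2^\Z}f(\lambda/\omega^2)=1$ for $\lambda>0$. Splitting the sum at $|t|\omega^d=1$, we see that
\begin{equation}\label{sum}
\sum_{\omega\in2^\Z}\omega^a\scal{t\omega^d}^{-\nu}\le C|t|^{-a/d}\qquad\text{if }a,d>0\text{ and }\nu>a/d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thlow}]
Since $\ker P=0$, we have $F(P)=\sum_{\omega\le\omega_0}f_\omega(P/\omega^2)$ strongly, for some $\omega_0$. Here $\omega$ is dyadic and the functions $f_\omega(\lambda)=F(\omega^2\lambda)f(\lambda)$ are bounded in $C_0^\infty(0,\infty)$. In all cases $\nu>\frac n2$, so we may apply \eqref{key} with $\sigma=\frac n2$. For the sine propagator we apply it to $\lambda^{-1/2}f_\omega(\lambda)$, which costs a factor $\omega^{-1}$. The contribution of the frequency $\omega$ is then $O(\omega^a\scal{t\omega^d}^{-\nu})$, with
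\[
(a,d)=\begin{cases}
(n,2)&\text{for }e^{itP}\text{ and }e^{it\sqrt{P+1}},\\
(n,1)&\text{for }e^{it\sqrt P},\\
(n-1,1)&\text{for }\sin(t\sqrt P)/\sqrt P.
\end{cases}
\]
The sum over $\omega\le\omega_0$ is bounded, and it is $O(|t|^{-a/d})$ by \eqref{sum}.
\end{proof}

\section{High frequency estimates}\label{sechigh}

In this section we assume the non-trapping condition. The argument is the same with and without a boundary. We first complete the proof of the uncertainty principle, and hence of Theorem~\ref{thkey}. We use the classical method of bounding a spectral projection by the wave group, as in \cite{DG}.

\begin{proof}[Proof of Proposition~\ref{propunc} for all $\omega$]
Fix $r\ge r_0$. Let $\one_r$ be the indicator function of $\Omega\cap B(0,r)$, and let $T$ be the non-trapping time for the radius $r+1$. For $u\in L^2$, finite speed of propagation shows that $\cos(t\sqrt P)\one_ru$ vanishes near $\{t=0,\ |x|\ge r+1\}$. By fact (c), it is therefore smooth up to the boundary on $\{|t|>T,\ |x|\le r\}$. By the closed graph theorem, its $C^1$ norm on compact parts of this set is $O(\|u\|)$. Hence $D(t)=\one_r\cos(t\sqrt P)\one_r$ is norm continuous for $|t|>T$.

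Choose an even function $\beta\ge\one_{[-1,1]}$ with $\hat\beta\in C_0^\infty(\R)$. For $\omega\ge1$ we have $L=1$, and
\begin{align*}
0\le\one_r\Pi_{\omega,\delta}\one_r&\le\one_r\Big(\beta\Big(\frac{\sqrt P-\omega}\delta\Big)+\beta\Big(\frac{\sqrt P+\omega}\delta\Big)\Big)\one_r\\
&=\frac\delta\pi\int\hat\beta(\delta t)\cos(t\omega)D(t)\,dt.
\end{align*}
The times $|t|\le T$ contribute $O(\delta T)$. For fixed $\delta$, the rest tends to $0$ in norm as $\omega\to\infty$, by the Riemann-Lebesgue lemma. Thus
\[
\limsup_{\omega\to\infty}\|\eta\,\Pi_{\omega,\delta}\|\le r^{-\rho/2}+C(\delta T)^{1/2}.
\]
Given $\eps>0$, we choose $r$, then $\delta$, then $\omega_0$, so that $\|\eta\,\Pi_{\omega,\delta}\|\le\eps$ for $\omega\ge\omega_0$. This remains true when $\delta$ is decreased, and the range $\omega\le\omega_0$ was treated in Section~\ref{secunc}.
\end{proof}

It remains to sum the dyadic pieces in the norms of Theorem~\ref{thfull}. Recall that $w=\scal x^{-\nu}$ is now equal to $1$ near the obstacle. Sums over $\omega$ run over $\{1,2,4,\dots\}$.

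\begin{lemm}\label{lemsum}
Let $\theta(\lambda)=e^{-\lambda}-e^{-2\lambda}$ and $S_\omega=w^{-1}\theta(P/\omega^2)w$. Then
\begin{equation}\label{square}
\sum_\omega\|S_\omega u\|^2\le C\|u\|^2,\qquad u\in L^2.
\end{equation}
Moreover, for each integer $m\ge0$, $w$ preserves $\Dom(P^m)$ and
\begin{equation}\label{elliptic}
\|(P+1)^mwu\|\le C\|w(P+1)^mu\|+C\|wu\|,\qquad u\in\Dom(P^m).
\end{equation}
\end{lemm}

\begin{proof}
We have $|w(y)/w(x)-1|\le C|x-y|\scal{x-y}^\nu$. So fact (a) and Young's inequality give $\|S_\omega-\theta(P/\omega^2)\|\le C/\omega$. Since $\sum_\omega\theta(\lambda/\omega^2)^2$ is bounded on $[0,\infty)$, we get \eqref{square}.

The boundary conditions are preserved by $w$, which is constant near $\partial\Omega$. The commutator $[(P+1)^m,w]$ is a differential operator of order less than $2m$, whose coefficients are $O(w)$ and vanish near $\partial\Omega$. We obtain \eqref{elliptic} by summing the interior elliptic estimates for $(P+1)^m$ over balls of a fixed small radius with bounded overlap; on each of them, $w$ is comparable to a constant.
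\end{proof}

\begin{proof}[Proof of Theorem~\ref{thfull}]
With $f$ as in Section~\ref{sectime}, write $1=F(P)+\sum_\omega f(P/\omega^2)$, where $F\in C_0^\infty(\R)$. The term $F(P)$ is handled by \eqref{elliptic} and Theorem~\ref{thlow}, applied to $F$ and to $(1+\lambda)^mF$.

For the Schr\"odinger equation, \eqref{key} and \eqref{elliptic} give
\[
\big\|(P+1)^mwf(P/\omega^2)e^{itP}w\big\|\le C\omega^{2m}\scal{t\omega}^{-\nu}
\]
for all integers $m\ge0$. By H\"older's inequality in the spectral theorem, this also holds for $m=\frac n4$. The sum over $\omega$ is then $O(|t|^{-n/2})$ by \eqref{sum}.

For the wave and Klein-Gordon equations, it suffices to show that the high frequencies contribute $O(\scal t^{-\nu})$. With $\tilde f=f/\theta^2\in C_0^\infty(0,\infty)$, we have
\[
wf(P/\omega^2)e^{it\Theta(P)}w=S_\omega^*\Big(w\tilde f(P/\omega^2)e^{it\Theta(P)}w\Big)S_\omega.
\]
The middle factor is $O(\scal t^{-\nu})$ by \eqref{key}. By \eqref{square} and the Cauchy-Schwarz inequality, so is the sum over $\omega$. This proves the two $L^2\to L^2$ estimates.

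Finally, let $z_\omega=wf(P/\omega^2)P^{-1/2}\sin(t\sqrt P)wu$. Factoring out $S_\omega$ on the right only, and using \eqref{key} and \eqref{elliptic}, we get
\[
\omega\|z_\omega\|+\omega^{-1}\|(P+1)z_\omega\|\le C\scal t^{-\nu}\|S_\omega u\|.
\]
Letting $P+1$ act on the term of lower frequency, we deduce
\[
\big|\big((P+1)z_\omega,z_{\omega'}\big)\big|\le C\scal t^{-2\nu}\min\Big(\frac\omega{\omega'},\frac{\omega'}\omega\Big)\|S_\omega u\|\,\|S_{\omega'}u\|.
\]
Schur's test and \eqref{square} give $\|\sum_\omega z_\omega\|_{H_0^1}\le C\scal t^{-\nu}\|u\|$, which completes the proof.
\end{proof}

\end{document}
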